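\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\MM}{\mathcal M}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sm}{\mathfrak s}
\newcommand{\var}{\operatorname{var}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\cqfd}{\hfill$\Box$\par\medskip}

\begin{document}
\title{DiPerna--Lions flow for relativistic particles\\ below the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We construct a unique stable flow for relativistic particles in a vacuum electromagnetic field with initial data in $H^{-s}$, $s<1/12$. For fields in $W^{-s,p}$ with $4\le p<\infty$, we show that the threshold is exactly $s=1/4$. Bounded solutions of the Vlasov equation are unique if the field is in $L^q$ with $24/13<q\le2$, and can fail to be unique if $q<4/3$.

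\section{Introduction}
The theory of DiPerna and Lions \cite{DL} and of Ambrosio \cite{Am} provides a flow for vector fields having one derivative. In plasma physics the conservation of energy only bounds the electromagnetic field in $L^2$, see \cite{DL2}. Jabin and Masmoudi \cite{JM} discovered that wave propagation can replace the missing derivative. They obtained existence and uniqueness for free fields with initial data in $L^1\cap L^2(\R^3)$, and pointed out that several terms in their proof require the $L^2$ norm.

We show here that the energy space is not the threshold. Consider
\begin{equation}\label{kin}
\partial_tf+u\cdot\nabla_xf+(E+u\times B)\cdot\nabla_vf=0,\qquad f(0)=f^0,
\end{equation}
where $x,v\in\R^3$, $u=v/\jp v$ and $\jp v=\sqrt{1+|v|^2}$. The characteristics $Z=(X,V)$ solve
\begin{equation}\label{ode}
X'=U:=V/\jp V,\qquad V'=E(t,X)+U\times B(t,X).
\end{equation}
Let $\MM^{s,p}$ be the space of the $F=(E,B)\in L^p_{loc}(\R;W^{-s,p}(\R^3))$ such that
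\[
\partial_tE=\operatorname{curl}B,\qquad \partial_tB=-\operatorname{curl}E,\qquad \operatorname{div}E=\operatorname{div}B=0 .
\]
In particular $F\in\MM^{s,2}$ just means that $E_0,B_0\in H^{-s}$. We call $F$ smooth if all its derivatives are in $\MM^{0,p}$. We say that flows $Z^n$ converge to $Z$ if $\sup_{|t|\le T}|Z^n_t-Z_t|\to0$ locally in measure on $\R^6$, for every $T$.

\begin{theorem}\label{main}
Let $F\in\MM^{s,p}$, where
\[
p=2\ \text{ and }\ 0\le s<\tfrac1{12},\qquad\text{or}\qquad 4\le p<\infty\ \text{ and }\ 0\le s<\tfrac14 .
\]
{\rm(i)} There is a unique global flow $Z$ such that, for every sequence of smooth fields $F^n\to F$ in $\MM^{s,p}$, the flows of $F^n$ converge to $Z$. The maps $Z_t$ preserve Lebesgue measure and are invertible up to null sets. If $f^0\in L^r(\R^6)$, $1\le r<\infty$, the solutions of \eqref{kin} for $F^n$ converge to $f^0\circ Z_t^{-1}$ in $C([-T,T];L^r)$.

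\noindent{\rm(ii)} If in addition $F\in L^1_{loc}(\R^4)$, then $Z$ is the only measure preserving flow whose trajectories solve \eqref{ode}. For $f^0\in L^\infty$, $f^0\circ Z_t^{-1}$ is the only bounded weak solution of \eqref{kin}.
\end{theorem}

By Sobolev embedding, (i) covers initial data in $L^q$ for $36/19<q\le2$. Both (i) and (ii) hold for $F\in\MM^{0,q}$ with $24/13<q\le2$. Indeed a wave of frequency $\lambda$ satisfies the Strichartz bound $\|F\|_{q'}\lesssim\lambda^{2/q-1}\|F\|_2$ on $[0,1]\times\R^3$, whence $\|F\|_2\lesssim\lambda^{2/q-1}\|F\|_q$ by H\"older's inequality. The argument of \cite{JM} uses only the wave equation and is written for model fields. Ours also needs the algebraic structure of the Lorentz force.

We know of no earlier result for fields below $L^2$. For Newton's equation without wave structure, Bouchut \cite{Bo} treats $BV$ forces, and Champagnat and Jabin \cite{CJ} treat forces in $H^{3/4}\cap L^\infty$. Later work on the coupled system assumes fractional regularity of both $f$ and $F$ \cite{BBN}, fields in $H^1$ \cite{CI}, or a quasi-static approximation \cite{BM}.

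Our second result shows that the exponent $1/4$ cannot be improved.

\begin{theorem}\label{counter}
Let $1<p<\infty$, $s\ge0$ and $s>\min(\frac14,\frac38-\frac1{2p})$. There are smooth fields $F^n$, converging to some $F$ in $\MM^{s,p}$, whose flows do not converge.

If $s>\frac38-\frac1{2p}$ and $1<q<\frac43$, we can take $F\in\MM^{0,q}$ as well. Moreover \eqref{kin} then has, on some time interval, two distinct nonnegative, bounded and compactly supported solutions with the same initial value.
\end{theorem}

The critical exponent is thus $1/4$ for all $4\le p<\infty$. For $p=2$ we only place it between $1/12$ and $1/8$. Its exact value there, and the endpoint $s=1/4$, are left open.

As in \cite{JM}, and earlier in \cite{GS,KS,BGP}, the starting point is that particles are slower than light, so that a single wave oscillates along each trajectory. We remove this oscillation by a normal form, in the spirit of \cite{Sh}, and compare pairs of trajectories, as in \cite{CD,CJ}. As for rough paths \cite{Ly}, everything then depends on quadratic terms. Two waves can beat at the speed of a particle, and below $L^2$ their product is not integrable. We recover half a derivative by extending the averaging lemma of \cite{GLPS} to the actual trajectories, in a bootstrap on the time scale. For $p=2$ we also need a refinement of Wolff's bilinear estimate \cite{Wo}, which we deduce from decoupling \cite{BD}. That two beating waves can make the motion chaotic is known in physics \cite{Me}. Theorem \ref{counter} repeats this effect on infinitely many scales, following the pattern of \cite{Ai,De}.

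\section{Proof of Theorem \ref{main}}
\subsection{Reduction of the problem}
Fix $T$ and $N$. In this section all fields have norm at most $N$ in the space $L^p([-1,T+1];W^{-s,p})$, and constants may depend on $s,p,T,N$.

\begin{prop}\label{escape}
Let $\Omega\subset\R^6$ be bounded. The measure of $\{z\in\Omega:\sup_{[0,T]}|V_t(z)|\ge K\}$ tends to $0$ as $K\to\infty$, uniformly over smooth fields.
\end{prop}

For $F\in L^1_{loc}$, an \emph{ensemble} is a measure $\eta$ on the absolutely continuous solutions of \eqref{ode} on $[0,T]$ with $|X|,|V|\le K$, such that the law of $Z_t$ has density at most $1$ for each $t$.

\begin{prop}\label{two}
Given $K$ and $\varepsilon>0$, there are a constant $C$ and, for each ensemble $\eta$, a set $\Gamma$ of trajectories with $\eta(\Gamma^c)\le\varepsilon$, with the following property. Let $\eta,\bar\eta$ be ensembles for fields $F,\bar F$ whose spatial Fourier transforms agree for $|\xi|\le2/d_0$, where $0<d_0\le1$. If $Z\in\Gamma$, $\bar Z\in\bar\Gamma$ and $|Z_0-\bar Z_0|\le d_0$, then
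\[
\sup_{[0,T]}|Z_t-\bar Z_t|\le C\,d_0^{1/16}.
\]
\end{prop}

Let $\chi$ be a smooth radial cutoff, equal to $1$ on $B_1$ and supported in $B_2$. Put $F_{\le\Lambda}=\chi(D/\Lambda)F$.

\medskip\noindent{\bf Proof of Theorem \ref{main}.} By the two propositions, the flow of $F^n_{\le\Lambda}$ converges to that of $F^n$ as $\Lambda\to\infty$, uniformly in $n$. For fixed $\Lambda$, $F^n_{\le\Lambda}\to F_{\le\Lambda}$ in $C^1$. So the flows of $F^n$ converge, to a limit independent of the sequence. This applies to any starting time and in both time directions. Measure preservation and the composition rule pass to the limit, which gives invertibility. For $f^0\in C_c$ and $t_n\to t$, the solutions $f^n(t_n)$ converge weakly to $f^0\circ Z_t^{-1}$ and have the same $L^r$ norms. They therefore converge strongly, and (i) follows by density.

If $F\in L^1_{loc}$, then $F_{\le\Lambda}\to F$ in $L^1_{loc}$, so the trajectories of $Z$ solve \eqref{ode}. Apply Proposition \ref{two} with $\bar F=F$ and $d_0\to0$. It shows that almost every trajectory of any ensemble is the trajectory of $Z$ with the same starting point. In particular the flow is unique.

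Let $f$ be a bounded weak solution. Constants are solutions, so we may assume $0\le f\le1$. We use the superposition principle \cite[Theorem 2.1]{ACF}: finite nonnegative measures $\mu_t$ solving a continuity equation, with a vector field in $L^1(\mu_t\,dt)$, are the marginals of a measure on integral curves. We localize it by compactification, as in \cite{ACF2}. Let $\psi\ge0$ be smooth and positive exactly on the open ball $B_R\subset\R^6$, and let $\iota(z)=\psi(z)(1,z)$. The principle applies to
\[
\mu_t=\iota_\#(f(t)1_{B_R})+\Big(\int_{B_R}(1-f(t))\Big)\delta_0
\]
with the image of our vector field under $\iota$, taken to be $0$ at the origin. The curves which avoid $0$ up to a given rational time form an ensemble. Hence, for a.e.\ $z$, the curves issued from $\iota(z)$ follow $Z_t(z)$ as long as it stays in $B_R$. Letting $R\to\infty$ gives $f(t)\ge f^0\circ Z_t^{-1}$. The same inequality for $1-f$ gives equality.\cqfd

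\subsection{Structure of the force}
Write $F=F_{\le1}+\sum_\lambda F_\lambda$, where $F_\lambda=F_{\le\lambda}-F_{\le\lambda/2}$ and $\lambda\ge2$ is dyadic. The part $F_{\le1}$ is bounded with all its derivatives. Each $F_\lambda$ is the sum of two half waves, with space-time frequencies $\zeta=(\tau,\xi)$, $\tau=\pm|\xi|$. They are obtained from $F_\lambda$ by spatial multipliers of order $0$, and functions of $\zeta$ act on each of them as spatial multipliers.

Put $\omega=-\xi/\tau$, $\sigma=1-u\cdot\omega$ and $D_u=\partial_t+u\cdot\nabla_x$, and define $A_\lambda$ by $E_\lambda=-\partial_tA_\lambda$. Then $\omega\cdot E_\lambda=0$ and $B_\lambda=\omega\times E_\lambda$, so that
\begin{equation}\label{force}
E_\lambda+u\times B_\lambda=\sigma W_{\omega,E_\lambda},\quad D_uA_\lambda=-\sigma E_\lambda,\quad W_{\omega,e}:=e+\frac{u\cdot e}{\sigma}\,\omega .
\end{equation}
Fix $\omega$ and let $e\perp\omega$. In the coordinates $(v-(v\cdot\omega)\omega,\ \jp v-v\cdot\omega)$ on momentum space, $W_{\omega,e}$ is the constant vector field $(e,0)$. So \emph{the vector fields $W_{\omega,e}$ with the same $\omega$ commute}.

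We work with the variable $u$ and set
\[
G(t,x,u)=-\frac{\partial u}{\partial v}\sum_\lambda W_{\omega,A_\lambda},\qquad M=\nabla_uG,\qquad \dot G=D_uG,\qquad\dot M=D_uM .
\]
With a smooth function $\mathcal F$ coming from $F_{\le1}$, system \eqref{ode} becomes
\begin{equation}\label{eqU}
X'=U,\qquad U'=\mathcal F(t,X,U)+\dot G(t,X,U).
\end{equation}
Let $G_1,G_2$ come from two plane waves, and $\Delta_i=\tau_i+u\cdot\xi_i$. Then
\begin{equation}\label{bracket}
M_1\dot G_2+M_2\dot G_1=i\Delta_1(M_2G_1-M_1G_2)+i(\Delta_1+\Delta_2)M_1G_2 .
\end{equation}
The first parenthesis is the Lie bracket of $G_1$ and $G_2$. Therefore \eqref{bracket} vanishes when $\zeta_1+\zeta_2=0$.

\subsection{Proof of Proposition \ref{escape}: Large momenta}
Let $K$ be large and stop each trajectory when $\jp V$ reaches $K$. Denote by $\EE$ the integral over $\Omega$. The running trajectories have spatial density $\lesssim K^3$. In this subsection $\lessapprox$ hides arbitrarily small powers of $K$ and $\lambda$.

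A stopped trajectory has an interval $J$ on which $\beta=K/\jp V$ stays in $[1,2]$ and goes from $2$ to $1$. There $\sigma=\frac12(|U-\omega|^2+\beta^2K^{-2})$, which we regard as a function of $(u,\beta,\omega)$. Up to terms $O(1/K)$ due to $F_{\le1}$, \eqref{force} gives
\[
\beta'=K^{-1}\sum_\lambda m_1E_\lambda,\qquad U'=K^{-1}\sum_\lambda m_2E_\lambda,
\]
with $m_1=-\beta^2(u-\omega)^T$ and $m_2=\beta\,(\sigma I-(u-\omega)\otimes(u-\omega))$. For each $\lambda$ we shall choose $\varphi=\varphi_\lambda\in[1/K,1]$. The near part of $m_j$ is $\chi((u-\omega)/\varphi)m_j$ if $\varphi>1/K$, and $0$ if $\varphi=1/K$. The rest is the far part.

Call \emph{bump} a function $b(\omega)$ supported in a ball of radius $r\in[1/K,8]$, with $|\nabla^kb|\le r^{-k}$ for $k\le10$. At frequency $\lambda$, bumps are multipliers whose kernels are uniformly bounded in $L^1$.

\subsubsection{The near part}
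Let $n_{j,\lambda}$ be the $L^1(J)$ norm of the near part of $K^{-1}m_jE_\lambda$. For fixed $\omega$ this part is supported on a set of momenta of measure $\lesssim K^3\varphi^2$. Plancherel's theorem bounds it in $L^2_{x,v}$, and the kernel estimate bounds it in $L^\infty$. By interpolation,
\begin{equation}\label{near}
\EE\, n_{j,\lambda}\lesssim K^{-1}\varphi^j(K^3\varphi^2)^{1/p}\lambda^s .
\end{equation}

\subsubsection{The far part}
Let $\mathfrak B$ be the space of $\ell^1$ combinations of bumps. Define $\mathbf A_\lambda(t,x)\in\mathfrak B^*$ as the map $b\mapsto b(\omega)A_\lambda(t,x)$. The function $b_j=-m_j^{\rm far}/\sigma$ has derivatives of order $k$ in $(u,\omega)$ bounded by $C(|u-\omega|+\varphi)^{j-2-k}$, and so does $\partial_\beta b_j$. Decomposing dyadically in $|u-\omega|$, we get
\[
\|b_j\|_{\mathfrak B}+\|\partial_\beta b_j\|_{\mathfrak B}+\varphi\|\nabla_ub_j\|_{\mathfrak B}\lessapprox\varphi^{j-2}.
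\]
By \eqref{force}, $m_j^{\rm far}E_\lambda=\jp{b_j(U,\beta),\frac d{dt}\mathbf A_\lambda(t,X_t)}$. Let $\var_q$ denote the $q$-variation seminorm along the stopped trajectory. We claim that
\begin{equation}\label{var}
\EE\var_2\mathbf A_\lambda\lessapprox K^{3/p}\lambda^{s-1/2},\qquad\text{and}\quad \EE\var_2\mathbf A_\lambda\lessapprox K^{1/2}\lambda^s\ \text{ if }p=2 .
\end{equation}
Take partitions of unity $(\chi_{r,i})_i$ at each dyadic scale $r\in[1/K,8]$. Form the sequence $\mathbf e(\omega)=(\jp k^{-2}\chi_{r,i}(\omega)e^{ik\cdot\omega/r})_{r,i,\,k\in\mathbb Z^3}$. We have $\|\mathbf e\|_{\ell^2}^2\lesssim\log K$. By Fourier series, each bump is the scalar product of $\mathbf e$ with a bounded element of $\ell^2$. Thus $\mathbf A_\lambda$ is a bounded linear image of the $\ell^2$-valued wave $\mathbf e(\omega)A_\lambda$.

Interpolating between $L^2$ and $L^\infty$ gives $\|\mathbf A_\lambda\|_p+\lambda^{-1}\|\nabla_{t,x}\mathbf A_\lambda\|_p\lessapprox\lambda^{s-1}$. The first bound in \eqref{var} follows, since $(\var_2g)^2\lesssim\|g\|_{L^2}\|g'\|_{L^2}$ on any interval.

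For the second bound we may consider a scalar half wave, as $L^2$ estimates extend to $\ell^2$-valued ones. Choose a finite partition of each trajectory, measurably. Let $S$ map the initial datum to the increments of the wave along these partitions, in $L^2(\Omega;\ell^2)$. The kernel of $SS^*$ consists of double increments of the propagator at frequency $\lambda$,
\[
\mathcal K(t,x)=\lambda^2\,\frac{g(\lambda t_+)-g(\lambda t_-)}{t_+-t_-},\qquad t_\pm=t\pm|x|,\quad g\in\mathcal S(\R).
\]
We have $|\partial\mathcal K/\partial t_\pm|\lesssim\lambda^3\jp{\lambda t_\pm}^{-1}(|t_+|+|t_-|)^{-1}$, and $t_\pm$ are monotone along any trajectory. So the total variation of $\mathcal K(\cdot-(t_0,x_0))$ along a trajectory is $\lessapprox\lambda^2/D$, where $D$ is its distance to $(t_0,x_0)$. The trajectories with $D\le r$ are within $3r$ of $x_0$ at time $\max(t_0-r,0)$. Their measure is thus $\lesssim\min(1,K^3r^3)$, and $\EE D^{-1}\lesssim K$. Schur's test gives $\|S\|^2\lessapprox\lambda^2K$, which proves \eqref{var}.

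\subsubsection{Summation}
As $\EE\var_1\mathbf A_\lambda$ is polynomially bounded, \eqref{var} remains true for $\var_q$ with $q<2$ close to $2$, with an arbitrarily small loss. For $q<2$, Young's inequality \cite{Yo} reads
\[
\var_q\int\jp{b,d\mathbf A}\lesssim(\sup\|b\|+\var_qb)\,\var_q\mathbf A .
\]
Let $\mathsf x,\mathsf y$ be the $q$-variations of $U,\beta$ on $J$. Put $S_k=K^{-1}\sum_\lambda\varphi_\lambda^{-k}\var_q\mathbf A_\lambda$ and $N_j=K^{-1}+\sum_\lambda n_{j,\lambda}$. Then
\[
\mathsf x\lessapprox N_2+(1+\mathsf y)S_0+\mathsf xS_1,\qquad \mathsf y\lessapprox N_1+(1+\mathsf y)S_1+\mathsf xS_2 .
\]
If $p=2$, take $\varphi_\lambda=\max(K^{-1},\max(\lambda,K^2)^{-1/6})$. By \eqref{near} and \eqref{var},
\[
\EE S_k\lessapprox K^{2s-\frac12+\frac k3}\quad(k\le2),\qquad \EE N_1\lessapprox K^{2s-\frac16},\qquad\EE N_2\lessapprox K^{2s-\frac12}.
\]
If $p\ge4$, take $\varphi_\lambda=\max(K^{-1},\lambda^{-1/6})$. Then
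\[
\EE(S_0+S_1+N_1+N_2)\lessapprox K^{-1/4},\qquad \EE S_2\lessapprox K^{-1/4}\max(1,K^{6s-1}).
\]
In both cases Markov's inequality gives $c>0$ such that $S_1$, $N_1$ and $(N_2+S_0)S_2$ are at most $K^{-c}$, outside a set of measure $O(K^{-c})$. Outside this set we find $\mathsf y<1$ for large $K$. This is impossible for a stopped trajectory, since $\beta$ goes from $2$ to $1$.\cqfd

\subsection{Proof of Proposition \ref{two}: First steps}
Constants may now depend on $K$ and $\varepsilon$. All velocities lie in the ball $|u|\le u_0:=K/\jp K$. Fix $\delta>0$ with
\begin{equation}\label{delta}
2s+5\delta\le\tfrac16\quad\text{if }p=2,\qquad 2s+5\delta\le\tfrac12\quad\text{if }p\ge4 .
\end{equation}
The set $\Gamma$ will be obtained by discarding, a bounded number of times, a set of trajectories of measure as small as we please.

\subsubsection{Norms}
On an interval $J$ of length $h$, and for $q\in\{3/2,3\}$, put
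\[
[g]_q=h\Big(\frac1{h^2}\iint_{J^2}\Big|\frac1{t-t'}\int_{t'}^tg\,\Big|^qdt\,dt'\Big)^{1/q},
\]
\[
\|\phi\|_J=\sup_J|\phi|+[\phi']_3,\qquad\|\psi\|_*=\frac1h\int_J|\psi|+[\psi']_{3/2}.
\]
For $h=1$ these are the norms of $W^{-1/q,q}$, $W^{2/3,3}$ and $W^{1/3,3/2}$. Restriction gives $[g]_{q,J}\lesssim h^{1-2/q}[g]_{q,[0,T]}$. The norm $\|\cdot\|_J$ is an algebra norm up to a constant, and it is stable under composition with Lipschitz functions. Moreover
\begin{gather}
[\phi g]_q\lesssim\|\phi\|_J[g]_q,\qquad [g\psi]_{3/2}\lesssim[g]_3\|\psi\|_*,\label{prod}\\
h\|\phi\tilde\phi\|_*\lesssim[\phi]_3\|\tilde\phi\|_J+\|\phi\|_J[\tilde\phi]_3.\label{small}
\end{gather}
To see this, scale to $h=1$ and extend the functions to $\R$. Since $W^{1/3,3/2}\subset L^3$, H\"older's inequality for difference quotients shows that $W^{2/3,3}$ multiplies $W^{1/3,3/2}$. It also multiplies itself, and \eqref{prod} follows by duality. For \eqref{small}, use the Leibniz rule for differences and the interpolation inequalities $\|\phi\|_{L^3}\lesssim[\phi]_3^{2/3}\|\phi\|_J^{1/3}$ and $\|\phi\|_{B^{1/3}_{3,1}}\lesssim[\phi]_3^{1/3}\|\phi\|_J^{2/3}$.

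We also use freely the Sobolev and Poincar\'e inequalities
\[
\Big|\int_Jg\Big|+[g]_{3/2}\lesssim[g]_3\lesssim h^{1/3}\|g\|_{L^{3/2}}\lesssim h\|g\|_*,\qquad[g]_{3/2}\lesssim\|g\|_{L^1},
\]
and $\|\psi-h^{-1}\int_J\psi\|_*\lesssim[\psi']_{3/2}$. On $[0,T]$, for $\nu\ge1$ and $r\le r_1$,
\begin{equation}\label{GN}
[g']_q\lesssim\|g\|_q^{1/q}\|g'\|_q^{1-1/q},\qquad\|g\|_{r_1}\lesssim\nu^{\frac1r-\frac1{r_1}}\big(\|g\|_r+\nu^{-1}\|g'\|_r\big).
\end{equation}

\subsubsection{The linear terms}
Let $\Phi_\lambda$ list the components of the two half waves of $E_\lambda$. For $k\in\mathbb Z^3$ put $\Phi^k_\lambda(t,x)=\Phi_\lambda(t,x+k/\lambda)$ and $a^k_\lambda(t)=\lambda^{-1}\Phi^k_\lambda(t,X_t)$. The $\eta$-integral of $\lambda\|a_\lambda^k\|_3+\|(a_\lambda^k)'\|_3$ is $\lesssim\lambda^s$ if $p\ge4$. If $p=2$ it is $\lesssim\lambda^{s+1/6}$, by \eqref{GN} applied to $\Phi^k_\lambda(\cdot,X)$ and $\nabla_{t,x}\Phi_\lambda^k(\cdot,X)$. By Markov's inequality and \eqref{GN}, we may therefore assume that on $\Gamma$, for all $\lambda$,
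\begin{equation}\label{lin0}
\sum_k\jp k^{-8}\Big(\lambda^{\frac23}\|a^k_\lambda\|_3+\lambda^{-\frac13}\|(a^k_\lambda)'\|_3+\lambda^{\frac13}\|a^k_\lambda\|_\infty+[(a^k_\lambda)']_3\Big)\lesssim\lambda^{-\delta}.
\end{equation}
We may also assume that $F_{\le\Lambda}(\cdot,X)\to F(\cdot,X)$ in $L^1(0,T)$ along a sequence of dyadic $\Lambda$. All sums over $\lambda$, including the one defining $G$, are first truncated at such a $\Lambda$. The estimates are uniform in $\Lambda$, and the resulting error in \eqref{eqU} tends to $0$ in $L^1$.

A \emph{linear form} is an expression $\mathcal L(t,x,\varpi)=\sum_\lambda l(\varpi,D)\Phi_\lambda$, where $\varpi$ is a bounded parameter and $|\nabla_\varpi^i\nabla_\xi^jl|\lesssim|\xi|^{-j}$ for all $i,j$. Expand $l(\varpi,\xi)/(\tau+u\cdot\xi)$ in Fourier series in $\xi/\lambda$ on each dyadic shell. This gives
\begin{equation}\label{young}
\mathcal L(t,X,\varpi)=\sum_{\lambda,k}c_{\lambda,k}(\varpi,U)\,(a^k_\lambda)',
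\end{equation}
where the smooth coefficients decay rapidly in $k$, uniformly in $\lambda$.

\begin{lemma}\label{linear}
On $\Gamma$ we have $\|U\|_{[0,T]}\lesssim1$; in particular $U$ is bounded in $C^{1/3}$. If $|J|=h$ and $\varpi(t)$ satisfies $\|\varpi\|_J\lesssim1$, then $[\mathcal L(\cdot,X,\varpi)]_{3,J}\lesssim h^{1/3}$.
\end{lemma}
\pf Let $\rho=\sup_{r>0}r^{-1/3}\|U(\cdot+r)-U\|_3$. It is finite because $U$ has bounded variation. Apply \eqref{young} to $\dot G$. Let $\phi=c_{\lambda,k}(U)$, let $\tilde\phi$ be its mollification at scale $1/\lambda$, and let $a=a^k_\lambda$. Then
\[
\phi a'=(\tilde\phi a)'-\tilde\phi'a+(\phi-\tilde\phi)a' .
\]
After summing over $k$, \eqref{GN} and \eqref{lin0} bound the first term by $C\lambda^{-\delta}$ in $[\cdot]_3$. They bound the other two by $C\lambda^{-\delta}\rho$ in $L^{3/2}$. Hence $[U']_3\lesssim1+\rho$. Since $|U|\le1$, interpolation gives $\rho\lesssim[U']_3^{1/2}$, and the first claim follows. The second follows from \eqref{young}, \eqref{prod} and \eqref{lin0}.\cqfd

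\subsubsection{The quadratic terms}
Fix $u_0<u_1<u_2<1$. Suppose that $g(t,x)$ has its spectrum in $\{|\zeta|\sim\nu,\ |\tau|\ge u_1|\xi|\}$. Then $|\tau+u\cdot\xi|\gtrsim\nu$ on this spectrum. As in \eqref{young}, $g(t,X)=\nu^{-1}\sum_kc_k(U)\frac d{dt}g^k(t,X)$, where the $g^k$ are space-time translates of $g$. By \eqref{prod} and \eqref{GN}, on $[0,T]$,
\begin{equation}\label{nonres}
\int_\Gamma[g(\cdot,X)]_{3/2}\,d\eta\lesssim\min\big(\nu^{-1/3}\|g\|_{L^1(\R^4)},\ \nu^{-2/3}\|g\|_{L^{3/2}(\R^4)}\big).
\end{equation}
Let $\varrho\in C_c^\infty((-1,T+1)\times\R^3)$ equal $1$ near $[0,T]\times\overline{B}_K$, and let $\varrho_\lambda$ be its smooth truncation to $|\zeta|\le\lambda^{1/2}$. We have $\varrho-\varrho_\lambda=O(\lambda^{-\infty})$ in $\mathcal S$, and $\Phi_\lambda$ is polynomially bounded in $\lambda$ and $t$. So, up to negligible errors, we can replace $\Phi_\mu^k\otimes\Phi_\lambda^{k'}$, $\mu\le\lambda$, by
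\begin{equation}\label{g}
g=\varrho_\lambda\,\Phi^k_\mu\otimes\Phi^{k'}_\lambda,\qquad\|g\|_1\lesssim\lambda^{2s},\qquad\|g\|_2\lesssim\lambda^{2s}\ \text{ if }p\ge4 .
\end{equation}
If $\mu<c\lambda$ with $c$ small, \eqref{nonres} applies with $\nu=\lambda$. We may thus assume that on $\Gamma$
\begin{equation}\label{lowhigh}
\sum_{\mu<c\lambda}\sum_{k,k'}\jp k^{-8}\jp{k'}^{-8}\big[(\Phi^k_\mu\otimes\Phi^{k'}_\lambda)(\cdot,X)\big]_{3/2}\lesssim\lambda^{-\delta}.
\end{equation}
The remaining products are measured by
\[
Q_\lambda=\sum_{c\lambda\le\mu\le\lambda}\sum_{k,k'}\jp k^{-8}\jp{k'}^{-8}\big[\lambda^{-1}\nabla_{t,x}(\Phi^k_\mu\otimes\Phi^{k'}_\lambda)(\cdot,X)\big]_{3/2}.
\]
For $0\le a\le1/2$, let $(H_a)$ be the property that $Q_\lambda\lesssim\lambda^{a-\delta}$ on $\Gamma$ for all $\lambda$. The $L^1$ bound in \eqref{g} gives $\int Q_\lambda\,d\eta\lesssim\lambda^{2s}$, so we may assume $(H_{1/2})$. Our aim is to reach $(H_0)$.

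A \emph{null form at scale $d$} is a finite sum $\mathcal N$ of products of two linear forms, with two properties. First, in each product the symbol bounds of one factor are improved by $\min(1,(d|\xi|)^{-1})$. Second, the symmetrized bilinear symbol of $\mathcal N$ vanishes for $\zeta_1+\zeta_2=0$.

Expand this symbol in Fourier series on each product of dyadic shells. Unbalanced frequencies are controlled by \eqref{lowhigh}. For comparable frequencies we first factor out $(\zeta_1+\zeta_2)/\lambda$, by Taylor's formula, and obtain the terms of $Q_\lambda$. Under $(H_a)$, if $|J|=h$ and $\|\varpi\|_J\lesssim1$, \eqref{prod} therefore gives
\begin{equation}\label{null}
[\mathcal N(\cdot,X,\varpi)]_{3/2,J}\lesssim h^{-\frac13}\Big(1+\sum_\lambda\frac{\lambda^{a-\delta}}{1+d\lambda}\Big)\lesssim h^{-\frac13}(1+d^{-a}).
\end{equation}

\subsection{Proof of Proposition \ref{two}: The main bounds}
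\subsubsection{Bound for the difference of two trajectories}
Let $F,\bar F,d_0$ be as in Proposition \ref{two}, and assume $(H_a)$ for both ensembles. Take any $Z\in\Gamma$ and $\bar Z\in\bar\Gamma$, and put $y=\bar X-X$. Fix $J$ of length $h$, and $d\ge\max(d_0,\|y\|_J)$. Let $\bar G$ correspond to $\bar F$. We split $\bar G=G_<+\bar G_>$, where $G_<=\chi(dD)G=\chi(dD)\bar G$. The variable $t$ being omitted, define
\[
g_1=G_<(\bar X,U)-G(X,U),\qquad g_2=\bar G_>(\bar X,\bar U),\qquad w=y'-g_1-g_2 .
\]
Let $\ell_Jy$ be the affine function which agrees with $y$ at the ends of $J$.

\begin{lemma}\label{flat}
Let $\kappa=h^{1/3}+h^{2/3}d^{-a}$. If $h$ is smaller than a fixed constant, then
\[
\|y-\ell_Jy\|_J\lesssim\kappa d,\qquad\int_J|w|\lesssim(1+\kappa)d .
\]
\end{lemma}
\pf Put $m_1=M_<(\bar X,U)-M(X,U)$. By \eqref{eqU},
\begin{align*}
w'={}&\dot G_<(\bar X,\bar U)-\dot G_<(\bar X,U)-\nabla_xG_<(\bar X,U)y'\\
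&-m_1U'-\bar M_>(\bar X,\bar U)\bar U'+\mathcal F(\bar X,\bar U)-\mathcal F(X,U).
\end{align*}
Now $\nabla_u\dot G=\dot M+\nabla_xG$ and $y'=w+g_1+g_2$. Taylor's formula in $u$ yields
\begin{equation}\label{wprime}
w'=\dot M_<(\bar X,U)w+d\,\mathcal N_1+d\,\mathcal N_2+\mathcal L_1(y'\otimes y')+\mathcal L_2(y'\otimes g_2)+\mathcal R .
\end{equation}
Here $\mathcal L_1,\mathcal L_2$ are linear forms along $\bar X$ with parameters $(U,\bar U)$, $\mathcal R$ collects the terms containing $\mathcal F$, and
\[
d\,\mathcal N_1=\dot M_<(\bar X,U)g_1-m_1\dot G(X,U),\qquad d\,\mathcal N_2=(\dot M_<\bar G_>-\bar M_>\dot{\bar G})(\bar X,\bar U).
\]
The functions $g_1/d$ and $m_1/d$ are linear forms along $X$, with parameters $(U,y/d)$. Indeed their symbols are the product of $(e^{iy\cdot\xi}\chi(d\xi)-1)/(d|\xi|)$ and a symbol of order $0$. Likewise $g_2/d$ and $\bar M_>/d$ are linear forms along $\bar X$. All four have the gain $\min(1,(d|\xi|)^{-1})$.

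Freeze $y$ and write $G_*=G_<(t,x+y,u)$. Then
\begin{align*}
d\,\mathcal N_1&=D_u\big(M_*(G_*-G)\big)-M_*\dot G_*+M\dot G,\\
d\,\mathcal N_2&=D_u(M_<\bar G_>)-\bar M\dot{\bar G}+M_<\dot G_< .
\end{align*}
The symbol of $D_u$ vanishes at $\zeta_1+\zeta_2=0$. By \eqref{bracket}, $\mathcal N_1$ and $\mathcal N_2$ are thus null forms at scale $d$.

Lemma \ref{linear} bounds $g_1,g_2,m_1,\bar M_>$ by $Ch^{1/3}d$ in $[\cdot]_3$. We also have $[y']_3\le d$, and $\|y'\|_J+\|g_2\|_J\lesssim1$ by Lemma \ref{linear} and \eqref{lin0}. So $[\mathcal R]_{3/2}\lesssim d$, and \eqref{small} gives
\[
h\|y'\otimes y'\|_*+h\|y'\otimes g_2\|_*\lesssim d .
\]
Inserting these bounds, \eqref{prod} and \eqref{null} in \eqref{wprime}, we find
\[
h[w']_{3/2}\lesssim h^{1/3}\,h\|w\|_*+\kappa d .
\]
On the other hand $h\|w\|_*\lesssim|\int_Jw|+h[w']_{3/2}\lesssim d+h[w']_{3/2}$. These quantities are finite, as $w$ is absolutely continuous. For small $h$ we conclude that $h[w']_{3/2}\lesssim\kappa d$. Both claims follow, because $[y'-h^{-1}\int_Jw]_3\lesssim h[w']_{3/2}+h^{1/3}d$.\cqfd

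Take $d=\|y\|_J+d_0$ and use $\|\ell_Jy\|_J\lesssim\sup_J|y|$. We obtain
\begin{equation}\label{flat2}
\|y-\ell_Jy\|_J\lesssim\big(h^{1/3}+h^{2/3}d_0^{-a}\big)\big(\sup\nolimits_J|y|+d_0\big),
\end{equation}
whenever the first factor is small enough. If $\bar F=F$, then $d_0\le1$ is arbitrary.

\subsubsection{Averaging along the trajectories}
The classical averaging lemma concerns straight lines. It is in fact enough that the \emph{differences} of the curves be almost affine.

\begin{lemma}\label{aver}
Given an integer $n\ge0$ and $C_0\ge1$, there are $r,L_0,C$ such that the following holds for all integers $L\ge L_0$. Let $|I|=L^n$, and let $\eta$ be a finite measure on a bounded set $\Gamma$ of $C_0$-Lipschitz curves $I\to\R^3$. Assume that

{\rm(a)} $\|y-\ell_Jy\|_J\le C_0(L^{-2}\sup_J|y|+1)$ for all $J\subset I$ and $y\in\Gamma-\Gamma$;

{\rm(b)} $\eta\{\bar\gamma:\sup_I|\bar\gamma-\gamma|\le r\}\le m$ for all $\gamma\in\Gamma$.

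\noindent If each $W(t,\cdot)$ has its spectrum in $\{C_0^{-1}\le|\xi|\le C_0\}$, then
\[
\int\Big|\int_IW(t,\gamma_t)\,dt\Big|^2d\eta\le C\,m\,L^{3n}\,\|W\|^2_{L^2(I\times\R^3)}.
\]
\end{lemma}
\pf For $n=0$, group the curves by the unit cube containing their starting point, take $r=2+2C_0$, and apply Bernstein's inequality near each cube.

Let $n\ge1$, $I=[0,L^n]$ and $\vartheta=t/L^n$. Divide $I$ into $L$ intervals $J$ of length $L^{n-1}$. Give the affine maps $\ell=z_1+\vartheta z_2$ the measure $d\ell=dz_1dz_2$. Let $(\gamma_j)$ be a maximal $L$-separated subset of $\Gamma$ for the sup norm.

\smallskip\emph{Step 1: affine perturbations of the $\gamma_j$.} Assign to each $\gamma$ some $\gamma_j$ at distance at most $L$. If $\ell$ is within distance $1$ of $\ell_I(\gamma-\gamma_j)$, then (a) gives $\gamma=\gamma_j+\ell+e$ with $\|e\|_I\lesssim1$. Expand $W$ in Taylor series in $e$. Then expand $e^\alpha$, whose $H^{3/5}$ norm in $\vartheta$ is at most $C^{|\alpha|}$, in cosine series. By Cauchy--Schwarz,
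\[
\Big|\int_IW(t,\gamma)\Big|^2\lesssim\sum_{\alpha,k}\frac{C^{|\alpha|}}{\alpha!\,\jp k^{6/5}}\Big|\int_I\cos(\pi k\vartheta)\,\partial^\alpha W(t,\gamma_j+\ell)\Big|^2 .
\]
Average over these $\ell$ and integrate in $\gamma$. The curves associated with a given pair $(j,\ell)$ form a set of bounded diameter. By (b) it has measure at most $m$, if $r$ is large. Since $\|\partial^\alpha W\|_2\le C_0^{|\alpha|}\|W\|_2$, it suffices to prove for all admissible $W$ that
\begin{equation}\label{goal}
\sum_j\int\Big|\int_IW(t,\gamma_j+\ell)\,dt\Big|^2\psi(\ell/L)\,d\ell\lesssim L^{3n}\|W\|_2^2 .
\end{equation}
Here $\psi>0$ is a Schwartz function on $\R^6$ with spectrum in a ball of small radius $c$.

\smallskip\emph{Step 2: orthogonality.} Expand the square in \eqref{goal} and take Fourier transforms in $x$. Two pairs $(\vartheta,\xi)$, $(\vartheta',\xi')$ interact only if $|\xi-\xi'|$ and $|\vartheta\xi-\vartheta'\xi'|$ are at most $c/L$. This forces $|\vartheta-\vartheta'|<1/L$. So we can replace $|\int_I|^2$ by $3\sum_J|\int_J|^2$.

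Next, bound $\psi$ by a summable combination of indicators of unit cubes. Each cube can be moved to $[0,1]^6$ by replacing $W$ with some $W(t,x+\ell_0(t))$, which has the same norm and spectrum. Let $\tilde\eta$ be the sum over $j$ of the images of $d\ell$, restricted to $[0,L]^6$, under $\ell\mapsto\gamma_j+\ell$. We get \eqref{goal} by induction if, on each $J$, $\tilde\eta$ satisfies the hypotheses with $5C_0$ in place of $C_0$ and with $m\lesssim L^3$.

\smallskip\emph{Step 3: the hypotheses for $\tilde\eta$.} The Lipschitz bound and (a) hold because $|\ell|\lesssim L$. For (b), suppose that $\gamma_j+\ell$ stays at bounded distance from a fixed curve $\gamma_i+\ell_0$ on $J$. Then $y=\gamma_j-\gamma_i$ has size $O(L)$ and oscillation $O(1)$ on $J$. Let $D=\sup_I|y|$. By (a), $\ell_Iy$ oscillates by $O(1+D/L^2)$ on $J$. Hence $D\lesssim L+D/L$, that is $D\lesssim L$.

It follows that $y-\ell_Iy=O(1)$. The maps $\ell_Iy$ are thus $L/2$-separated and of size $O(L)$, so only $O(1)$ indices $j$ occur. For each of them, the value of $\ell$ at one point of $J$ is known up to $O(1)$. This leaves a set of $\ell$ of measure $O(L^3)$.\cqfd

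\begin{lemma}\label{half}
Assume $(H_a)$ with $0<a\le1/2$, and put $\theta=7a/4$. If $W(t,x)$ has spatial frequencies $|\xi|\sim\nu\ge1$, then
\[
\int_\Gamma[W(\cdot,X)]^2_{3/2,[0,T]}\,d\eta\lesssim\nu^{\theta-1}\|W\|_2^2 .
\]
\end{lemma}
\pf We may assume $\nu$ large. Fix $n\ge12/a$, and choose $L$ so that $h=L^n/\nu\sim\nu^{-\theta}$. Let $I\subset[0,T]$ have length $h$. For $d_0=1/\nu$ and $J\subset I$, the first factor in \eqref{flat2} is $\lesssim\nu^{-a/6}\lesssim L^{-2}$. So the curves $\nu X(t/\nu)$ satisfy (a).

To check (b), fix $Z\in\Gamma$ and consider the $\bar Z\in\Gamma$ with $\sup_I|y|\le r/\nu$. By \eqref{flat2}, Lemma \ref{flat} applies to all of them with the same $d=C/\nu$. For at least half of the times $t\in I$ we then have
\[
|\bar X-X|\le d,\qquad|\bar U-G_>(t,\bar X,\bar U)-u_*(t,\bar X)|\lesssim d/h ,
\]
where $u_*(t,x)=U+G_<(t,x,U)-G(t,X,U)$. By \eqref{lin0}, at each point $(t,x)$ visited by $\Gamma$ the series for $G_>$ converges and $\sup_u|\nabla_uG_>|\lesssim d^{1/3}<1/2$. Given $(t,\bar X)$, the velocity $\bar U$ is therefore confined to a ball of radius $Cd/h$. Fubini's theorem and the density bound give (b) with $m\lesssim\nu^{-3}L^{-3n}$.

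After rescaling, Lemma \ref{aver} reads $\int_\Gamma|\int_IW(t,X)\,dt|^2d\eta\lesssim\nu^{-1}\|W1_I\|_2^2$. Covering $[0,T]$ by $O(\nu^\theta)$ intervals gives
\[
\int_\Gamma\Big|\int_0^TW(t,X)\,dt\Big|^2d\eta\lesssim\nu^{\theta-1}\|W\|_2^2 .
\]
Apply this to $e^{2\pi ikt/T}W$ and sum with the weights $\jp k^{-6/5}$. This bounds the primitive of $W(\cdot,X)$ in $H^{2/5}\subset W^{1/3,3/2}$.\cqfd

\subsubsection{Bound for the product of two waves}
For $p\ge4$, Lemma \ref{half} applies directly to \eqref{g}. For $p=2$ we need a better bound on products, away from a set which few trajectories meet. In this subsection $z=(t,x)$. We divide the sphere of directions $\omega$ into nested dyadic caps, and let $\Phi_\cc$ be the part of a half wave $\Phi$ with $\omega\in\cc$.

\begin{lemma}\label{bil}
Let $\Phi,\Psi$ be scalar half waves of frequency $\sim\lambda$, with initial data of $L^2$ norm at most $1$. Let $\lambda^{-1/2+\delta}\lesssim\varphi\lesssim1$. Let $\tilde g=\sum\Phi_\cc\Psi_{\cc'}$, summed over pairs of caps of a fixed size $\sim\varphi$ and at distance $\sim\varphi$. Then there is $m\ge0$ with $\int m\lesssim1$ and $m(z)\lesssim m(z')$ for $|z-z'|\le\lambda^{-1/2}$, such that
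\[
\int_{[-1,T+1]\times\R^3}|\tilde g|^{3/2}m^{-1/2}\lesssim\lambda^{\delta}\varphi^{-1}.
\]
\end{lemma}
\pf Multiply both waves by a Schwartz function of $t$ which has compact spectrum and is at least $1$ on $[-1,T+1]$. For a cap of size $\alpha$ and center $\omega_\cc$ put
\[
|z|_\cc=\lambda|t-\omega_\cc\cdot x|+\lambda\alpha|\omega_\cc\times x|+\lambda\alpha^2|t| .
\]
Caps of size $\sim\lambda^{-1/2}$ are denoted by $\sm$. We have $|z|_\sm\lesssim|z|_\cc$ if $\sm\subset\cc$. With a large dyadic constant $L$, define
\[
S_\cc\Phi=\sum_{\sm\subset\cc}|\Phi_\sm|^2*\frac{\lambda^2}{(1+L^{-2}|z|_\sm)^{10}},\qquad m_\cc\Phi=|\Phi_\cc|^2*\frac{\lambda^2}{(1+\lambda^{1/2}|z|)^{10}} .
\]
We first show that
\begin{equation}\label{dec}
\int\frac{|\Phi_\cc|^4}{S_\cc\Phi}\lesssim\lambda^\delta\int|\Phi_\cc|^2 .
\end{equation}
This is a form of the refined decoupling inequality of \cite{GIOW}; see also \cite{Ha} for related estimates on the cone. We use \cite[Theorem 1.2]{BD}: if the $\phi_i$ have spectra within $O(L^{-2})$ of distinct sectors of angle $L^{-1}$ of the truncated light cone in $\R^4$, then $\|\sum\phi_i\|_4^4\le C_\epsilon L^\epsilon(\sum\|\phi_i\|_4^2)^2$ for all $\epsilon>0$.

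Divide a cap $\cc$ of size $\alpha\ge L\lambda^{-1/2}$ into caps $\cc_i$ of size $\alpha/L$. Cover $\R^4$ by boundedly overlapping sets $P=\{|z-z_P|_\cc\le L^2\}$. Let $\psi_P$ be a Schwartz cutoff adapted to $P$, with spectrum in the dual box. Lorentz rescaling, decoupling and Cauchy--Schwarz give
\[
\int_P|\Phi_\cc|^4\le C_\epsilon L^\epsilon\,S_\cc\Phi(z_P)\sum_i\frac{\|\psi_P\Phi_{\cc_i}\|_4^4}{S_{\cc_i}\Phi(z_P)} .
\]
From $z_P$ to $z$, the weights change by at most $C(1+L^{-2}|z-z_P|_\cc)^{10}$, with $C$ independent of $L$. Summing over $P$, we get
\[
\int\frac{|\Phi_\cc|^4}{S_\cc\Phi}\le C_\epsilon L^\epsilon\sum_i\int\frac{|\Phi_{\cc_i}|^4}{S_{\cc_i}\Phi} .
\]
Take $\epsilon=\delta/2$ and $L$ so large that $C_\epsilon\le L^{\epsilon}$, and iterate down to the caps $\sm$. An incomplete last step costs a constant. Finally $|\Phi_\sm|^2\lesssim S_\sm\Phi$ by the reproducing formula. This proves \eqref{dec}.

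Next, for the pairs $(\cc,\cc')$ in the statement,
\begin{equation}\label{flux}
\int\frac{|\Phi_\cc|^2\,S_{\cc'}\Psi}{m_\cc\Phi}\lesssim\varphi^{-2}\int|\Psi_{\cc'}|^2 .
\end{equation}
Indeed, fix $\sm\subset\cc'$ and a point $z$. Let $\Pi$ be the ball of radius $\lambda^{-1/2}$ about $z$ in the hyperplane $t-\omega_\sm\cdot x={\rm const}$. The function $S_\sm\Psi/m_\cc\Phi$ is constant on $\Pi$ up to a bounded factor. So it is enough to bound the mean of $|\Phi_\cc|^2$ on $\Pi$ by $C\varphi^{-2}m_\cc\Phi(z)$.

Multiply $\Phi_\cc$ by a Schwartz cutoff $\psi$ at scale $\lambda^{-1/2}$ around $z$, with spectrum in $|\zeta|\lesssim\lambda^{1/2}$. On the spectrum of the product, $\tau^2-|\xi|^2=O(\lambda^{3/2})$. Along a line of direction $(1,-\omega_\sm)$ meeting this spectrum, $\tau^2-|\xi|^2$ is affine, with slope of size $\sim\lambda\varphi^2$ if $\varphi\gg\lambda^{-1/4}$. Such a line thus meets the spectrum in a set of length $\lesssim\lambda^{1/2}\varphi^{-2}$. This bound is trivial if $\varphi\lesssim\lambda^{-1/4}$. Plancherel and Cauchy--Schwarz now give $\int_\Pi|\Phi_\cc|^2\lesssim\lambda^{1/2}\varphi^{-2}\int|\psi\Phi_\cc|^2$, and \eqref{flux} follows.

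Both bounds also hold with $\Phi$ and $\Psi$ exchanged. Omitting the caps, we have
\[
\frac{|\Phi\Psi|^{3/2}}{(m\Phi\;m\Psi)^{1/4}}=\Big(\frac{|\Phi|^4}{S\Phi}\cdot\frac{|\Psi|^4}{S\Psi}\cdot\frac{|\Phi|^2S\Psi}{m\Phi}\cdot\frac{|\Psi|^2S\Phi}{m\Psi}\Big)^{1/4}.
\]
Put $m_{\cc\cc'}=m_\cc\Phi+m_{\cc'}\Psi$. H\"older's inequality gives
\[
\int|\Phi_\cc\Psi_{\cc'}|^{3/2}m_{\cc\cc'}^{-1/2}\lesssim\lambda^\delta\varphi^{-1}\int\big(|\Phi_\cc|^2+|\Psi_{\cc'}|^2\big).
\]
Take $m=\sum m_{\cc\cc'}$. Then $|\tilde g|^{3/2}\le m^{1/2}\sum|\Phi_\cc\Psi_{\cc'}|^{3/2}m_{\cc\cc'}^{-1/2}$, again by H\"older. Each cap occurs in $O(1)$ pairs, and the lemma follows.\cqfd

\subsection{Conclusion of the proof of Proposition \ref{two}}
\subsubsection{The bootstrap}
Assume $(H_a)$ with $a>0$, and put $\theta=7a/4$. Let $g$ be as in \eqref{g}, with $c\lambda\le\mu\le\lambda$ and $\lambda$ large. Split $\lambda^{-1}\nabla_{t,x}g$ smoothly in frequency. One piece has $|\zeta|\lesssim\lambda^{1/2+\delta}$. For each dyadic $\nu$ with $\lambda^{1/2+\delta}\lesssim\nu\lesssim\lambda$ there are two pieces with $|\zeta|\sim\nu$. The nonresonant one has $|\tau|\ge u_1|\xi|$. The resonant one has $|\tau|\le u_2|\xi|$, and we write it $\varphi R_\nu g$, where $\varphi=\nu/\lambda$ and $R_\nu$ is bounded on every $L^r$.

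We claim that each piece $W$ satisfies
\begin{equation}\label{piece}
\Big(\int_\Gamma[W(\cdot,X)]_{3/2}^{1/2}\,d\eta\Big)^2\lesssim\lambda^{\theta/2-4\delta}.
\end{equation}
The first piece has $L^1$ norm $\lesssim\lambda^{2s-1/2+\delta}$. For nonresonant pieces, \eqref{nonres} gives $\lambda^{2s-1/3}$ if $p=2$ and $\lambda^{2s-2/3}$ if $p\ge4$. For resonant pieces with $p\ge4$, Lemma \ref{half} gives $\varphi\nu^{(\theta-1)/2}\lambda^{2s}\lesssim\lambda^{\theta/2+2s-1/2}$. All these bounds suffice, by \eqref{delta}.

There remain the resonant pieces for $p=2$. Interpolating Lemma \ref{half} with the trivial $L^1$ bound, we have for any function $\phi$
\begin{equation}\label{third}
\int_\Gamma[R_\nu\phi(\cdot,X)]_{3/2}\,d\eta\lesssim\nu^{(\theta-1)/3}\|\phi\|_{3/2}.
\end{equation}
A sum $\zeta=\zeta_1+\zeta_2$ of two points of the cone satisfies $\tau^2-|\xi|^2=2\tau_1\tau_2(1-\omega_1\cdot\omega_2)$. Within distance $\lambda^{1/2}$ of the support of $R_\nu$, this quantity is $\sim-\nu^2$. So only directions at angle $\sim\varphi$ contribute. Up to negligible errors, each component of $g$ can be replaced by $C\lambda^{2s}\varrho\tilde g$, with $\tilde g$ as in Lemma \ref{bil}.

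For $H\ge1$, the set $\Sigma=\{m>H\lambda^{1/2}\}$ is covered by $O(\lambda^{3/2}/H)$ cubes of side $\lambda^{-1/2}$. The trajectories passing within $\lambda^{-1/2}$ of $\Sigma$ thus have measure $O(1/H)$. Along the others $R_\nu(\varrho\tilde g1_\Sigma)=O(\lambda^{-\infty})$, because $\nu\gtrsim\lambda^{1/2+\delta}$. By Lemma \ref{bil} and \eqref{third}, the part of $\tilde g$ outside $\Sigma$ contributes to $\int_\Gamma[W(\cdot,X)]_{3/2}\,d\eta$ at most
\[
C\varphi\,\nu^{\frac{\theta-1}3}\lambda^{2s}(H\lambda^{1/2})^{\frac13}\lambda^\delta\varphi^{-\frac23}\lesssim H^{1/3}Y,\qquad Y=\lambda^{\frac\theta3+2s-\frac16+\delta}.
\]
Taking $H=R^{3/4}$, we find that $[W(\cdot,X)]_{3/2}>RY$ on a set of measure $O(R^{-3/4})$, for all $R\ge1$. This proves \eqref{piece}.

Summing the pieces gives $(\int_\Gamma Q_\lambda^{1/2}d\eta)^2\lesssim\lambda^{\theta/2-3\delta}$. After discarding a small set, $(H_{a'})$ therefore holds with $a'=\max(7a/8-\delta,0)$. Starting from $a=1/2$, we reach $(H_0)$ in a bounded number of steps.

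\subsubsection{Propagation from the initial time}
Let $Z,\bar Z$ be as in Proposition \ref{two}. We may assume $d_0$ small. Put $D(h)=d_0+\sup_{[0,h]}|y|$. On $[0,2h]$, \eqref{flat2} with $a=0$ gives
\[
D(2h)\le2D(h)+Ch^{1/3}D(2h)
\]
for $h$ below a small constant $h_0$. So $D(h)/h$ increases by at most a bounded factor as $h$ doubles up to $h_0$. For $h\sim d_0^{3/4}$, the $C^{1/3}$ bound on $U$ and $\bar U$ gives $D(h)/h\lesssim d_0^{1/4}$. Hence $D(h_0)\lesssim d_0^{1/4}$. Applying \eqref{flat2} on a bounded number of half-overlapping intervals of length $h_0$, we get $\sup_{[0,T]}|y|\lesssim d_0^{1/4}$. Interpolation with the $C^{1/3}$ bound on $y'$ gives $\sup|y'|\lesssim d_0^{1/16}$.\cqfd

\section{Proof of Theorem \ref{counter}}
The particles will cross a sequence of thin layers. Each layer increases the distance between two nearby particles to the scale at which the next one acts.

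\subsection{Construction of the field}
Fix $0<b<1/2$ and $0<\kappa\le\min(b,1-2b)/10$. Let $\Lambda_1$ be large and set
\[
\Lambda_{n+1}^{1-\kappa}=\Lambda_n^{1-\kappa/2},\qquad r_n=\Lambda_n^{-1+\kappa},\qquad c_n=2^{-n-3}.
\]
Layer $n$ is the region $c_n\le t-x_3\le2c_n$. We describe its field $F^{(n)}$, and drop the index $n$. The signs $\lessapprox$ and $O^*$ hide arbitrarily small powers of $\Lambda$, and ``negligible'' means $O(\Lambda^{-\infty})$. Note that $c^{-1}\lessapprox1$. With a large constant $C_1$, put
\begin{gather*}
\mu=\Lambda^{-b},\qquad m=\lceil C_1\Lambda\mu\rceil,\qquad a^2=r\,m^{-1/2},\\
w=1-c/4,\quad\alpha=\sqrt{1-w^2},\quad\omega^\pm=(\pm\alpha,0,w),\quad\varsigma=x_3-wt+3c/2 .
\end{gather*}
Let $\psi>0$ be a Schwartz function with compact spectrum, and put $\psi^\pm=\psi(x_1\mp\alpha t)\psi(x_2)\psi(\varsigma/\mu)$. Let $\mathbb P$ be the projection on divergence free fields. For $\lambda\sim\Lambda$, Taylor expansion of the multipliers at $\lambda\omega^\pm$ gives, for bounded $t$,
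\[
A^\pm_\lambda:=e^{-it|D|}\,\mathbb P\big(e^{i\lambda\omega^\pm\cdot x}\psi^\pm(0,x)e_2\big)=e^{-i\lambda(t-\omega^\pm\cdot x)}\big(\psi^\pm e_2+O(\Lambda^{-1}\mu^{-2})\big).
\]
All such amplitudes, including the errors, decay rapidly in $(x_1,x_2,\varsigma/\mu)$, and each derivative costs $O(1/\mu)$.

Take $\lambda$ uniform in $[\Lambda,2\Lambda]$, and standard complex Gaussian variables $g_j$. All these variables are independent, also from one layer to another. Define
\[
A=a\operatorname{Re}\Big(A^-_\lambda+m^{-1/2}\sum_{|j|\le m/2}g_j\,A^+_{\lambda(1+j/m)}\Big),\quad E=-\partial_tA,\quad B=\operatorname{curl}A .
\]
Both $E(0)$ and $B(0)$ are curls of sums of wave packets. Cut these potentials off smoothly between $x_3=-5c/4$ and $x_3=-c$. The vacuum field with the modified data is $F^{(n)}$. It differs from $(E,B)$ by a negligible multiple of $1+\sum|g_j|$, in every $W^{k,p}$.

For $0\le t\le1$, $F^{(n)}$ is negligible outside layer $n$, in the same sense. By finite speed of propagation, it \emph{vanishes} for $t-x_3\le c_n$.

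Computing the pointwise variance, we find for bounded $t$ that the $p$-th moment of $\|F^{(n)}(t)\|_{W^{-s,p}}$ is bounded by the $p$-th power of
\[
C\Lambda^{1-s}a\,\mu^{1/p}\sim\Lambda^{-s+\frac14+b(\frac14-\frac1p)+\frac\kappa2}.
\]
If $s>\frac38-\frac1{2p}$, take $b$ close to $1/2$. Otherwise $s>1/4$, and we take $b$ close to $0$. For small $\kappa$ the exponent is negative. So $F^n=F^{(1)}+\dots+F^{(n)}$ converges almost surely in $\MM^{s,p}$. In the first case we can also make it converge in $\MM^{0,q}$, since $\frac38-\frac1{2q}<0$.

\subsection{The effect of one layer}
We consider lines $X^0$ with $|X^0(0)|\le1$ and velocity $|u|\le4\varepsilon_0$, where $\varepsilon_0$ is a small constant. Let $t_*$ be the time at which the line crosses $\varsigma=0$. Let $G$ be associated with $A$ as in Section 2, and put $Q=-M\dot G$ and $H=D_u^{-1}G$. Write $\sigma_\pm=1-u\cdot\omega^\pm$, $\xi_j=\lambda((1+j/m)\omega^+-\omega^-)$, and
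\[
h_j=i\lambda\sigma_-a^2m^{-1/2}\int_\R e^{i(\xi_j\cdot X^0_t-\lambda jt/m)}\,(\psi^+\psi^-)(t,X^0_t)\,dt .
\]
The phase has derivative $\Delta^{(j)}=\lambda\sigma_--\lambda(1+j/m)\sigma_+$, so $|h_j|\lesssim r\jp{\mu\Delta^{(j)}}^{-2}$.

\begin{lemma}\label{kick}
With probability at least $1-\Lambda^{-1}$ we have $|g_j|\lessapprox1$ for all $j$, and the following holds. Let a trajectory enter the layer tangent to such a line $X^0$, which crosses the layer within the time interval $[0,1]$. Then it leaves tangent to a line which is within $O^*(\mu r)$ of $X^0$ at time $t_*$, and whose velocity is
\begin{equation}\label{out}
u+\int Q(t,X^0,u)\,dt+O^*(r\Lambda^{-3\kappa}).
\end{equation}
This is unaffected by a negligible additional field. The integral is taken over the crossing, and
\begin{equation}\label{mainterm}
\int Q(t,X^0,u)\,dt=\mathbf b\,\operatorname{Re}\sum_jg_jh_j+O^*(r\Lambda^{-3\kappa}),
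\end{equation}
where $\mathbf b=\mathbf b(u)$ is a nonzero absolute constant times $\alpha(e_1+O(\varepsilon_0))$.
\end{lemma}
\pf A polynomial of degree at most $2$ in Gaussian variables exceeds $R$ times its $L^2$ norm with probability at most $Ce^{-R/C}$. Using a net of polynomial cardinality, $L^2$ bounds thus become $O^*$ bounds, uniformly over points, lines and time intervals. In particular $|\nabla_x^k\nabla_u^lG|\lessapprox\Lambda^ka$ for $k,l\le2$. The same holds for $\dot G/\Lambda$ and $\Lambda H$.

Expand $Q$ over pairs of packets, complex conjugates included, and apply \eqref{bracket}. Along the line, a pair has a phase $e^{it\Delta}$, with $\Delta=\Delta_1+\Delta_2$. Apart from the two scalar coefficients, its amplitude is a Lie bracket term of size $O(\Lambda)$, plus $O(|\Delta|+1/\mu)$. The error $1/\mu$ accounts for the spectral width of the packets. Integration over any interval gains $\mu/(1+\mu|\Delta|)$.

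The terms $O(|\Delta|+1/\mu)$ therefore contribute $O^*(a^2)$ in total, and so do the pairs with $|\Delta|\sim\Lambda$. The bracket vanishes for equal directions. We are left with the brackets between $A^+_{\lambda(1+j/m)}$ and $\overline{A^-_\lambda}$, and their conjugates. They contribute $O^*(\Lambda a^2m^{-1/2}\mu)=O^*(r)$. An $x$-derivative costs $\Lambda$, so that
\begin{equation}\label{prim}
\Big|\int_{t_1}^{t_2}\nabla^k_xQ(t,X^0,u)\,dt\Big|\lessapprox\Lambda^kr,\qquad k=0,1,
\end{equation}
and likewise for nearby lines. Replacing the amplitudes by $\psi^\pm e_2$ costs $O^*(r\Lambda^{-1}\mu^{-2})$. With $k_\pm=\jp v\sigma_\pm$, direct computation gives the bracket
\[
[W_{\omega^+,e_2},W_{\omega^-,e_2}]=\Big(1-\frac{2\alpha^2v_2^2}{k_+k_-}\Big)\Big(\frac{\omega^-}{k_-}-\frac{\omega^+}{k_+}\Big)=-2\alpha\,(e_1+O(\varepsilon_0)).
\]
This proves \eqref{mainterm}.

We turn to the trajectory. The field is negligible except on an interval of length $O^*(\mu)$ around $t_*$. On this interval put
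\[
\tilde U=U-G(t,X,U),\qquad Y=X-X^0-H(t,X,u),\qquad D=\sup|\tilde U-u| .
\]
Up to negligible terms, $Y$ and $\tilde U-u$ start from $0$, and $\tilde U'=Q(t,X,U)$. As long as $D\le a$, we have $|Y'|\lessapprox D+a^2$ and
\[
Q(t,X,U)=Q(t,X^0+Y,u)+O^*(\Lambda a^3).
\]
By Fubini's theorem and \eqref{prim},
\begin{equation}\label{fub}
\begin{split}
&\int_{t_1}^{t_2}\big(Q(t,X^0+Y,u)-Q(t,X^0,u)\big)dt\\
&\quad=\int_{t_1}^{t_2}Y'_{t'}\cdot\int_{t'}^{t_2}\nabla_xQ(t,X^0_t+Y_{t'},u)\,dt\,dt'=O^*\big(\Lambda r\|Y'\|_{L^1}\big),
\end{split}
\end{equation}
where $t_1$ is the start of the interval. Hence $\tilde U-u$ differs from $\int Q(t,X^0,u)\,dt$ by $O^*(\Lambda r\mu(D+a^2)+\mu\Lambda a^3)$. We have $\Lambda r\mu\le\Lambda^{-9\kappa}$ and $\mu\Lambda a^3\lesssim r\Lambda^{-3\kappa}$. A continuity argument gives $D\lessapprox r$, then $|Y|\lessapprox\mu r$ and \eqref{out}.\cqfd

\subsection{Conclusion of the proof}
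Consider two incoming lines. Let $\delta u$ be the difference of their velocities, and $\delta x$ that of their positions at the crossing time $t_*$ of the first. Call them \emph{prepared} for the layer if
\[
|\delta x|+|\delta u|\le\Lambda^{-1+3\kappa/4},\qquad|\delta x_1|\ge\max\big(|\delta x|/2,\ \Lambda^{-1+\kappa/4}\big).
\]
Fix a prepared pair. In the integral in \eqref{out}, replace the second line by the first one translated by $\delta x$. As in \eqref{fub}, this costs $O^*((\Lambda r+\Lambda a^2)\mu|\delta u|)$. Translating the amplitudes $\psi^\pm$ costs $O^*(r|\delta x|/\mu)$. So the outgoing lines differ by
\begin{equation}\label{sep}
(t-t_*)\,\rho\,\mathbf b+O(r\Lambda^{-\kappa/4}),\qquad\rho=\operatorname{Re}\sum_jg_jh_j\big(e^{i\xi_j\cdot\delta x}-1\big),
\end{equation}
with the error measured in $C^1([0,1])$.

Let $j$ be the integer nearest to $m(\sigma_-/\sigma_+-1)$; it does not depend on $\lambda$. Then $\mu|\Delta^{(j)}|\lesssim1/C_1$, so $|h_j|\gtrsim r$ if $C_1$ is large. Moreover $\xi_j=2\alpha\lambda(e_1+O(\varepsilon_0))$. Thus $\xi_j\cdot\delta x$ is proportional to $\lambda$ and has modulus at least $1$. It follows that $|e^{i\xi_j\cdot\delta x}-1|\ge\Lambda^{-\kappa/20}$ with probability $1-O(\Lambda^{-\kappa/20})$. Given $\lambda$, the variable $\rho$ is Gaussian. Hence, with probability $1-O(\Lambda^{-\kappa/20})$,
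\[
r\Lambda^{-\kappa/10}\le|\rho|\lessapprox r .
\]
The crossing time for layer $n-1$ comes at least a constant multiple of $c_n$ later. Also $r_n=\Lambda_{n-1}^{-1+\kappa/2}$ and $\Lambda_n\le\Lambda_{n-1}^2$. By \eqref{sep}, the outgoing lines are then prepared for layer $n-1$.

Let $\Omega=\{|x|\le1/4,\ x_3\ge0,\ |u|\le\varepsilon_0\}$. For $(x,u)\in\Omega$, follow in the field $F^n$ the trajectories issued from $(x,u)$ and $(x,u+r_{n+1}e_1)$. They are prepared for layer $n$, and they cross the layers $n,n-1,\dots,1$ before time $1$. Their states on entering layer $k$ depend only on $F^{(k+1)},\dots,F^{(n)}$, because the other fields vanish ahead of that layer. These states are therefore independent of $F^{(k)}$, and the preceding estimate applies conditionally on them.

Take $\Lambda_1$ so large that $\sum_k\Lambda_k^{-\kappa/20}$ is small. With probability at least $1/2$, the conclusion of Lemma \ref{kick} then holds for all layers, and the two velocities differ at time $1$ by at least $r_1\Lambda_1^{-\kappa/9}$. This number does not depend on $n$.

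By Fubini's theorem and Fatou's lemma, we can choose a realization with three properties. The fields $F^n$ converge to some $F$. The conclusion of Lemma \ref{kick} holds for all layers. For infinitely many $n$, the separation occurs on at least a quarter of $\Omega$. Since $r_{n+1}\to0$, the maps $Z^n_1$ cannot converge in measure on $\Omega'=\{|x|\le1/4,\ x_3\ge0,\ |u|\le2\varepsilon_0\}$. This proves the first assertion.

Suppose finally that $F^n\to F$ in $\MM^{0,q}$ with $q>1$. By Lemma \ref{kick} and its proof, the trajectories issued from $\Omega'$ stay in a fixed compact set up to time $1$. Their laws are thus tight, by the $L^q$ bound on $V'$, and every limit is an ensemble for $F$.

We use a theorem of Ambrosio, in the form of \cite[Theorem 3.4]{ACF}. If nonnegative, bounded and compactly supported solutions of \eqref{kin} are unique on every subinterval of $[0,1]$, then each ensemble carries a single trajectory from almost every starting point. Applied to the mean of two limits, this would make $Z^n$ converge in measure on $\Omega'$. So uniqueness fails on some subinterval.\cqfd

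\end{document}
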